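\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Steering matter waves in fixed magnetic and gravitational fields by the scattering length alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which states of a quasi-one-dimensional Bose-Einstein condensate can be prepared by varying only the \emph{s}-wave scattering length, the harmonic and gravitational potentials being fixed. For every analytic and exponentially localized initial state without reflection symmetry, we prove that the Gross-Pitaevskii equation can be steered arbitrarily close in $L^2$ to any state with the same number of atoms, in any prescribed time. The trap may be confining, absent or expulsive. For a symmetric initial state, the symmetry is the only further restriction. The proof makes the cloud emit two weak and fast jets, which are then used to imprint a phase on it.
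\\

\textit{Keywords: Gross-Pitaevskii equation, Feshbach resonance, approximate controllability, matter-wave jets, solitons.}
\end{abstract}

\maketitle

\section{Introduction}

A dilute Bose-Einstein condensate is described by the Gross-Pitaevskii (GP) equation, whose nonlinear coefficient can be varied in time near a Feshbach resonance. This coefficient is a single number, uniform in space. It is natural to ask how far it can shape the condensate when all external fields are kept fixed.

Exact solutions give a partial answer. Wamba \emph{et al.} \cite{wamba} found bright and dark solitons in harmonic and gravitational potentials for three modulation laws, and proposed to generate and manipulate them through the scattering length. These waves belong to the family of nonautonomous solitons \cite{liang,serkin,review}, which similarity transformations relate to ordinary solitons \cite{perez}. Later protocols change the width of a soliton \cite{li,huang} or the profile of a droplet \cite{droplet}, or excite higher trap modes \cite{ramos}. They rely on an ansatz with a few parameters or on numerical tests.

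General steering theorems are available when the control acts through a potential. Arbitrary phases can then be imprinted in a short time \cite{duca}. Beauchard and Pozzoli combined phases with transport to obtain global approximate controllability of linear equations \cite{bp}. This was extended to the logarithmic equation \cite{bcp} and recently to power nonlinearities on tori \cite{ners,buffe}. These arguments start from controlled potentials with prescribed spatial profiles, which are absent from our problem.

Experiments suggest a substitute. A condensate with a rapidly modulated scattering length emits pairs of jets once the parametric gain exceeds the rate of escape \cite{clark,meznarsic}. While such jets cross the cloud, they act on it as moving potentials.

In this paper, we use this mechanism to determine all the states that can be approached in a given time, for every value of the trap and gravity parameters. Section \ref{model} contains the model and the theorem. In Sec. \ref{jets} we construct the solutions that carry jets. In Sec. \ref{reach} we complete the proof and discuss the consequences for solitons. Section \ref{concl} concludes.

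\section{The model}\label{model}

In dimensionless form, the equation of Ref. \cite{wamba} reads
\begin{equation}
i\psi_t=-\tfrac12\psi_{xx}+(\alpha x^2+\lambda x)\psi+\nu(t)|\psi|^2\psi ,
\label{gp}
\end{equation}
where the real control $\nu$ is proportional to the scattering length. It may take either sign and is not bounded in advance. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $U_t=e^{it\partial_x^2/2}$.

Let $\mathcal A$ be the class of functions that are holomorphic in some strip $|\mathrm{Im}\,x|<\sigma$ and bounded there by $Ce^{-\sigma|x|}$. It contains the Hermite functions and the sech solitons, with any chirp and velocity. It is invariant under the Fourier transform, by a shift of contour, and under multiplication by $e^{icx^2}$. Hence it is invariant under $U_t$.

We call $f$ \emph{symmetric} if it belongs to one of the spaces
\[
\mathcal P^\pm_{a,p}=\{f\in L^2:\ f(a-x)=\pm e^{-2ipx}f(a+x)\},\qquad a,p\in\mathbb R .
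\]
Equation (\ref{gp}) is invariant under the reflection about any classical trajectory $\dot a=p$, $\dot p=-2\alpha a-\lambda$. A solution starting in $\mathcal P^\pm_{a(0),p(0)}$ therefore stays in $\mathcal P^\pm_{a(t),p(t)}$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\alpha,\lambda\in\mathbb R$, $T>0$ and $\psi(0)\in\mathcal A$ with $\|\psi(0)\|=1$. Let $\mathcal R$ be the $L^2$ closure of the set of states $\psi(T)$ obtained with piecewise constant controls.}

\emph{(1) If $\psi(0)$ is not symmetric, $\mathcal R$ is the whole unit sphere of $L^2$.}

\emph{(2) If $\psi(0)\in\mathcal P^\pm_{a(0),p(0)}$, then $\mathcal R$ is the unit sphere of $\mathcal P^\pm_{a(T),p(T)}$.}
\medskip

We first remove the potential by the usual transformation \cite{perez}. Let $\ddot\ell=-2\alpha\ell$, $\ddot z=-2\alpha z-\lambda$ and $\dot\Gamma=\dot z^2/2-\alpha z^2-\lambda z$, with $\ell(0)=1$ and all other initial values zero. For small $t$ we put
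\begin{equation}
\psi=\ell^{-1/2}e^{i[\dot\ell(x-z)^2/2\ell+\dot z(x-z)+\Gamma]}\;
u\Big(\int_0^t\ell^{-2}dt',\frac{x-z}{\ell}\Big).
\label{lens}
\end{equation}
After renaming the time and the control $\nu\ell$, we obtain
\begin{equation}
iu_t=-\tfrac12u_{xx}+\nu(t)|u|^2u .
\label{nls}
\end{equation}

Let $\mathcal K(m)$ be the set of $L^2$ limits of states reached by Eq. (\ref{nls}) from $u(0)=m$ in times tending to zero. The map (\ref{lens}) tends strongly to the identity as $t\to0$, and we may put $\nu=0$ during the rest of $[0,T]$. It is thus enough to show that $\mathcal K(\psi(0))$ is the unit sphere of $L^2$ or of $\mathcal P^\pm_{a(0),p(0)}$, respectively.

For a fixed control the flow is continuous on $L^2$ \cite{tsutsumi}, so approximate steerings can be concatenated. For $H^1$ data, Gronwall's inequality shows that piecewise constant controls approximate the effect of piecewise smooth ones, and also the instantaneous kicks
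\[
Q_su=e^{is|u|^2}u .
\]
We use both freely. The energy identity and the inequality $\|u\|_4^4\le\|u\|^3\|u_x\|$ give
\begin{equation}
\|u_x(t)\|\le C\big(1+\|u_x(0)\|+\sup|\nu|+\mathrm{Var}\,\nu\big),
\label{energy}
\end{equation}
where Var is the total variation.

The main step is the following statement.

\medskip\noindent\textbf{Proposition.} \emph{For every $m\in\mathcal A$ with $\|m\|=1$ there is a probability measure $\beta$, carried by the global maxima of $|m|$, such that $e^{i\beta*V}m\in\mathcal K(m)$ for every real, even and continuous function $V$.}

\section{The jet solutions}\label{jets}

This section proves the Proposition. A modulation at a large frequency $L^2$ amplifies waves of momenta $\pm L$ near the density maxima. For analytic data these waves are exponentially small at first, and we must exclude that their growing component cancels. We do so by comparing two solutions. We then let the waves reach a small fixed size and use them to imprint the phase. The constants $C,c>0$ never depend on $L$.

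\subsection{The background}

Put $m_t=U_tm$, $\rho=|m_t|^2$ and $\rho_*=\max_x\rho$. It suffices to prove the Proposition for a sequence of states that tend to $m$ in the Schwartz space and are reached in times tending to zero. Indeed, a subsequence of their measures converges weakly to a measure carried by the maxima of $|m|$.

Let $2r$ be the highest order of vanishing of $\rho_*-\rho$ at $t=0$, and suppose that $r\ge2$. The density of $U_tQ_sm$ has the initial time derivative $-(j+s\rho\rho')'$, where $j=\mathrm{Im}(\bar mm')$. At a maximum of order $2r$ we have $(\rho\rho')^{(2r-1)}=\rho\rho^{(2r)}\ne0$. Hence $\partial_t\rho^{(2r-2)}\ne0$ there for all but one value of $s$. For small $t>0$, the derivative $\rho^{(2r-2)}$ is then nonzero at the unique nearby zero of $\rho^{(2r-1)}$, so the order has decreased.

After finitely many such changes all global maxima are nondegenerate. Their number is then upper semicontinuous along the free flow, and we move to a small time at which it is minimal. We may thus assume that, for small $t\ge0$, the global maxima are nondegenerate and form a fixed number of smooth curves $a_i(t)$.

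We set
\[
G=\lceil\log^3L\rceil,\qquad K=L/G^2,\qquad \|f\|_\sigma=\|e^{\sigma|k|}\hat f\|_{L^1\cap L^2}.
\]
Here $\sigma>0$ is small and depends only on $m$. The norm $\|\cdot\|_\sigma$ is an algebra norm. A \emph{pump} is a control on $[0,1]$ which, on each of at most $2G$ consecutive intervals, has the form
\begin{equation}
\nu=2gL'\sin\vartheta,\qquad \vartheta=L'^2t+\chi,\qquad 0\le g\le G,\quad |L'-L|\le L^{1/4}.
\label{pump}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\|m^\circ-m\|_\sigma\le1/L$ and $\kappa=\sigma/3$. For large $L$ and every pump there is a function $\tilde u$ with $\|\tilde u-m_t\|_{\sigma/2}\le CG^2/L$. Both $\tilde u(0)-m^\circ$ and the residual of $\tilde u$ in Eq. (\ref{nls}) are at most $e^{-\kappa K}$ in the norm $\|\cdot\|_{\sigma/2}$.}
\medskip

\emph{Proof.} Let $\tilde u$ solve Eq. (\ref{nls}) with the datum $m^\circ$ and the nonlinearity both truncated to $|k|\le K$. Then $v=U_{-t}\tilde u$ obeys $\dot v=\nu F_t(v)$. The cubic map $F_t$ depends on time through factors $e^{it\omega}$ with $|\omega|\le4K^2$.

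On each interval, $\theta=-(2g/L')\cos\vartheta$ is a primitive of $\nu$. As in the Goh transformation \cite{goh}, we write $v=\Phi_t^\theta(y)$, where $\Phi_t^\theta$ is the time-$\theta$ flow of the frozen field $F_t$. On bounded sets of the norm $\|\cdot\|_\sigma$,
\[
\dot y=-(D\Phi_t^\theta)^{-1}\partial_t\Phi_t^\theta(y)=-\theta\,\partial_tF_t(y)+O(G^2K^2/L^2).
\]
The first term oscillates at the frequencies $\omega\pm L'^2$. It therefore equals $-\partial_tH_t(y)$ for a cubic map $H_t=O(GK^2/L^3)$. It follows that $y+H_t(y)$ has derivative $O(G^2K^2/L^2)=O(G^{-2})$. The jumps between intervals add up to $O(G^2/L)$. Thus $\|y\|_\sigma$ and $\|v\|_\sigma$ remain bounded.

In the weaker norm $\|\cdot\|_{\sigma/2}$, the two derivatives contained in $\partial_tF_t$ cost only a constant. Hence $\dot y=O(G/L)$ in that norm, which gives the first estimate. The truncation errors are $O(GLe^{-\sigma K/2})$. \hfill$\square$

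\subsection{The two-wave system}\label{two}

We divide time into \emph{steps} of length $1/L'$. We drop the prime when only one pump frequency is involved. On a step we use the variable $\tau=Lt+\mathrm{const}\in[0,1]$, and $m,\rho$ denote the values of $m_t,|m_t|^2$ at its beginning.

Let $w$ be the difference of two bounded solutions $u^{(1)},u^{(2)}$, and put $b=e^{i\vartheta/2}w$. Then
\begin{equation}
b_\tau=-i\Omega b+gm^2\bar b-ge^{2i\vartheta}m^2\bar b-4ig\sin\vartheta\,\rho b+O(\delta_0)b .
\label{lin}
\end{equation}
Here $\Omega$ is the Fourier multiplier $(k^2-L^2)/2L$, and $O(\delta_0)$ is a real-linear operator of norm at most $\delta_0=Cg\max_j\sup_\tau\|u^{(j)}-m\|_\infty$. We always have $\delta_0\le1$ below.

For $Cg^2\le\Delta\le L^{1/4}$, let $b_1$ and $b_2$ be the parts of $e^{-iLx}b$ and $e^{-iLx}\bar b$ with frequencies $|k|\le\Delta$. This gives an orthogonal decomposition
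\[
b=e^{iLx}b_1+e^{-iLx}\bar b_2+b^\perp,\qquad \mathbf b=\mathbf b[w]=(b_1,b_2).
\]
Let $\Pi$ be a smooth even cutoff at the scale $\Delta$, with symbol between $0$ and $1$, equal to $1$ for $|k|\le\Delta/2$ and to $0$ for $|k|\ge\Delta$. The \emph{resonant part} of $gm^2\bar b$ is the operator that acts on $\mathbf b$ as $g(\Pi m^2\Pi b_2,\Pi\bar m^2\Pi b_1)$ and annihilates $b^\perp$.

We also need the weighted Wiener norm
\[
\|f\|_{\mathcal X}=\int\big(1+\mathrm{dist}(k,L\mathbb Z)+|k|/L\big)^{1/4}|\hat f(k)|\,dk .
\]
Its weight is submultiplicative, so $\mathcal X$ is an algebra uniformly in $L$. When we work in $\mathcal X$, its norm replaces the $L^\infty$ norm in $\delta_0$.

Conjugate Eq. (\ref{lin}) by $e^{i\tau\Omega}$. Let $B(\tau)$ be the sum of the three terms proportional to $g$, minus the resonant part. We claim that $R(\tau)=\int_0^\tau B$ has norm $O(g/\Delta)$ on both $L^2$ and $\mathcal X$. Integration in $\tau$ multiplies each Fourier kernel by at most $C\min(1,|\omega|^{-1})$, where $\omega$ is its time frequency. There are three cases.

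(1) For the remainder of $gm^2\bar b$, we have $\omega=\Omega(k)+\Omega(k')$, and the kernel decays rapidly in $k+k'$. If $|k+k'|\le\Delta/8$ on its support, then $|k|$ and $|k'|$ lie on the same side of $L$, at distance at least $\Delta/4$. Hence $|\omega|\ge\Delta/4$.

(2) For the term containing $e^{2i\vartheta}$, we have $\omega=2L+\Omega(k)+\Omega(k')\ge L$.

(3) For the term containing $\rho$, we have $\omega=(k^2-k'^2)/2L\pm L$, and the kernel decays rapidly in $k-k'$. If $|k-k'|\le L^{1/4}$ and $|\omega|\le L^{1/2}$, then $|k|,|k'|\ge cL^{7/4}$. When either variable is fixed, the other then lies in a set of measure $O(L^{-1/4})$.

Schur's test proves the claim. We now write the conjugated unknown as $1+R$ applied to a new unknown. This gives the \emph{normal form} of Eq. (\ref{lin}), which contains only $-i\Omega$, the resonant part and an operator of norm $O(g^2/\Delta+\delta_0)$.

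Unless stated otherwise, we take $\Delta=L^{1/4}$. Replacing $\Omega$ by its linearization at $\pm L$ costs $O(L^{-1/2})$ on the two bands. Argument (1) also allows us to remove the cutoffs from the resulting system. We arrive at
\begin{equation}
\mathbf b_\tau=A\mathbf b,\qquad A\mathbf b=(-\partial_xb_1+gm^2b_2,\ \partial_xb_2+g\bar m^2b_1),
\label{zs}
\end{equation}
the system of a backward-wave parametric oscillator \cite{harris}. With or without cutoffs, its propagator has norm at most $e^{g\rho_*\tau}$. Duhamel's formula yields
\begin{equation}
\|\mathbf b(1)-e^A\mathbf b(0)\|+\big|\,\|b^\perp(1)\|-\|b^\perp(0)\|\,\big|
\le C(g^2L^{-1/4}+\delta_0)e^{g\rho_*}\|w(0)\| .
\label{step}
\end{equation}
For $0\le\tau_1\le\tau_2\le1$, the $L^2$ identity of the normal form gives
\begin{equation}
\log\frac{\|w(\tau_2)\|}{\|w(\tau_1)\|}\le
Cg\sup_{[\tau_1,\tau_2]}\frac{\int\rho\,|\Pi b_1||\Pi b_2|\,dx}{\|w\|^2}+C(g^2L^{-1/4}+\delta_0).
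\label{growth}
\end{equation}

\subsection{The dominant modes}

Choose a smooth, real and compactly supported function $S$ equal to $\arg m$ near the maxima. For $f=(f_i)\in\bigoplus_iL^2(\mathbb R)$, we define
\[
Jf=\frac{(e^{iS},e^{-iS})}{\sqrt2}\sum_ig^{1/4}f_i\big(\sqrt g\,(x-a_i)\big),\qquad
\mathcal H=\bigoplus_i\Big(-\frac{\partial_y^2}{2\rho_*}+\frac{|\rho''(a_i)|}{2}y^2+iS'(a_i)\Big).
\]
The coefficients of $\mathcal H$ are taken at $t=0$, and those of $A$ and $J$ at time $t$. The operators $J$ are uniformly bounded, and $J^*J\to1$ strongly as $g\to\infty$. Let $\mathcal T_\tau=e^{\tau(A-g\rho_*)}$, which is a contraction.

\medskip\noindent\textbf{Lemma 2.} \emph{As $g\to\infty$ and $t\to0$, we have $\|\mathcal T_1-Je^{-\mathcal H}J^*\|\to0$.}
\medskip

\emph{Proof.} Write $\mathcal T_\tau\mathbf b=(e^{iS}(p+q),e^{-iS}(p-q))/\sqrt2$. Near the maxima,
\[
p_\tau=-q_x-iS'p-g(\rho_*-\rho)p,\qquad q_\tau=-p_x-iS'q-g(\rho_*+\rho)q .
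\]
Let $f$ be a finite combination of eigenfunctions of $\mathcal H$. Take for $p$ the rescaled profile of $e^{-\tau\mathcal H}f$, and put $q=-p_x/2g\rho_*$. Taylor expansion at the points $a_i$ shows that the residual is $o(1)$ in $L^2$. By density,
\begin{equation}
\mathcal T_\tau Jf-Je^{-\tau\mathcal H}f\to0
\label{quasi}
\end{equation}
for every $f$, uniformly for $\tau\in[0,1]$. The same holds for $\mathcal T_\tau^*$ and $\mathcal H^*$, since $A^*$ differs from $A$ only by the sign of $\partial_x$.

Now take any bounded sequence of data $\mathbf b$. The $L^2$ identity, together with $\rho\le\rho_*-c$ away from the maxima, gives
\[
g\int_0^1\!\!\int\big[(\rho_*-\rho)|p|^2+|q|^2\big]dx\,d\tau\le C .
\]
Hence $r_1=p_\tau+q_x$ and $r_2=q_\tau+p_x$ satisfy $\int_0^1\|r_j\|^2d\tau\le Cg$.

We next use a multiplier of the kind familiar in hypocoercivity \cite{dms}, namely $Z=g\partial_x(g^2-\partial_x^2)^{-1}$. Put $D=\int gk^2(g^2+k^2)^{-1}|\hat p|^2dk$. Then
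\[
\frac{d}{d\tau}\mathrm{Re}\langle Zp,q\rangle=-D+\mathrm{Re}\big(\langle Zr_1-Zq_x,q\rangle+\langle Zp,r_2\rangle\big).
\]
Since $\|Z\|\le1$, $\|Z\partial_x\|\le g$ and $\|Zp\|^2\le D/g$, integration gives $\int_0^1D\,d\tau\le C$. At some time, therefore,
\[
D+g\int(\rho_*-\rho)|p|^2dx+g\|q\|^2\le C .
\]
In the variables $\sqrt g(x-a_i)$, this makes $p$ tight in position and in frequency, while $q\to0$. Along a subsequence the solution at that time is $Jf+o(1)$ for a fixed $f$. By Eq. (\ref{quasi}), a further subsequence satisfies $\mathcal T_1\mathbf b=J\tilde f+o(1)$ for a fixed $\tilde f$.

The adjoint form of Eq. (\ref{quasi}) shows that $e^{-\mathcal H}J^*\mathbf b\to\tilde f$ weakly. The convergence is strong because $e^{-\mathcal H}$ is compact. Since the sequence was arbitrary, the lemma follows. \hfill$\square$

\medskip
The operator $e^{-\mathcal H}$ is compact and normal. Let $E$ be the span of its eigenfunctions whose eigenvalues have the largest modulus. These are Gaussians. Fix a large integer $g_0$. By Lemma 2, for $g\ge g_0$ and small $t$, the operator $\mathcal T_1$ has a spectral projection $P$ within $\epsilon_0$ of the orthogonal projection on $JE$. Here $\epsilon_0\to0$ as $g_0\to\infty$. Moreover,
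\[
\|\mathcal T_1P\mathbf b\|\ge\Lambda_1\|P\mathbf b\|,\qquad
\|\mathcal T_1(1-P)\mathbf b\|\le\Lambda_2\|(1-P)\mathbf b\|,
\]
with $\Lambda_1>\Lambda_2>0$ independent of $g_0$.

At the start of the $n$th step, put $\xi_n=\|P\mathbf b\|$ and $\zeta_n=\|(1-P)\mathbf b\|+\|b^\perp\|$. Since $e^{-g_0\rho_*}\le\Lambda_2$, Eq. (\ref{step}) gives
\begin{equation}
\xi_{n+1}\ge e^{g\rho_*}[\Lambda_1\xi_n-\delta(\xi_n+\zeta_n)],\qquad
\zeta_{n+1}\le e^{g\rho_*}[\Lambda_2\zeta_n+\delta(\xi_n+\zeta_n)] .
\label{cone}
\end{equation}
If $g$ is unchanged at the next step, $P$ changes by $O(g/L)$, and $\delta=C(g^2L^{-1/4}+\delta_0)$. If $g$ increases by one, we add $C(\epsilon_0+1/g_0)$ to $\delta$, with $C$ independent of $g_0$.

For a large constant $C_1$ and small $\delta$, Eq. (\ref{cone}) has the following consequence, which we call the \emph{cone property}. Suppose that $\xi_n/\zeta_n\ge C_1\delta$. Then $\xi_{n+1}\ge e^{g\rho_*/2}\xi_n\ge2\xi_n$. In addition, the ratio $\xi/\zeta$ either grows by a fixed factor larger than one, or is at least $1/(C_1\delta)$ after the step.

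For $g=g_0$, the finite-dimensional range of $P^*$ contains a normalized eigenfunction $\eta=(\eta_1,\eta_2)$ of $A^*$. Its eigenvalue has positive real part, and it stays in a compact subset of that half-plane because $P$ is continuous in $t$. The eigenvalue equation is a linear differential system with bounded coefficients, hyperbolic at infinity. Hence $\eta$ is a Schwartz function and, uniformly for small $t$,
\begin{equation}
|\eta(x)|\ge ce^{-C|x|},\qquad |\langle\eta,\mathbf b\rangle|\le\|P\mathbf b\| .
\label{eta}
\end{equation}
From now on, constants may depend on $g_0$, except those multiplying $\epsilon_0$.

\subsection{The seed}

\noindent\textbf{Lemma 3.} \emph{For large $L$, two controls of duration $L^{-200}$ take $m$ to states $u^{(1)},u^{(2)}$ with $H^1$ norms at most $L^C$. Both lie within $e^{-L}$ in $L^2$ of a function $m^\circ$ as in Lemma 1. For an initial pump phase $\chi\in\{0,\pi\}$, their difference $d$ satisfies}
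\[
\|d\|\ge L^{-CL},\qquad|\langle\eta,\mathbf b[d]\rangle|\ge c\|d\| .
\]

\emph{Proof.} Here $\rho$ and $\eta$ are taken at $t=0$. Let $n=\lceil C_2L\rceil$, $s=L^{10}$, $t_0=L^{-200}$ and $v=Q_sm$. Let $\varphi(y)=\sum_{j\le n}\varphi_jy^j$ be a real polynomial, bounded independently of $L$ on $|y|\le1+\|\rho''\|_\infty$. We choose $C_2\ge1$ and $\varphi$ at the end.

(1) Put $N_t=U_{-t}(|U_tv|^2U_tv)$. Its trilinear Fourier kernel is $e^{it(k_1-k_2)(k_3-k_2)}$. Therefore
\[
\partial_t^jN_t\big|_{t=0}=e^{is\rho}(-i\partial_a\partial_b)^j\big[e^{-isab\,r}M\big]_{a=b=0},
\]
where
\[
M=m(x+a)m(x+b)\bar m(x+a+b),\qquad r=\int_0^1\!\!\int_0^1\rho''(x+ya+y'b)\,dy\,dy'.
\]
At the origin, $(\partial_a\partial_b)^j[(ab)^lF]=(j!/(j-l)!)^2(\partial_a\partial_b)^{j-l}F$. Expanding the exponential gives the exact identity
\begin{equation}
Y:=\sum_{j=0}^n\frac{\varphi_j}{(-s)^jj!}\,\partial_t^jN_t\big|_{t=0}
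=e^{is\rho}\sum_{k=0}^n\frac1{k!^2}\Big(\frac{i\partial_a\partial_b}{s}\Big)^k\big[\varphi^{(k)}(r)M\big]_{a=b=0}.
\label{ident}
\end{equation}
By Bernstein's lemma, $\varphi$ is bounded within the complex distance $1/n$ of the range of $\rho''$. Cauchy's estimates on $|a|,|b|\le c/n$ then bound the $k$th term by $C(Cn^4/s)^ke^{-c|x|}$. The terms with $k\ge2$ thus sum to $O(L^{-2}/s)$. The same estimates give $\|Y\|_{H^3}\le L^C$.

The derivative of the inverse kick is $DQ_{-s}(v)f=e^{-is\rho}[f-2is\,\mathrm{Re}(\bar vf)v]$. Consequently, in $L^2$,
\begin{equation}
DQ_{-s}(v)(-iY)=-iWm+O(L^{-2}),\qquad
W=\rho\,\varphi(\rho'')+2\,\mathrm{Re}\big(\bar m\,\partial_a\partial_b[\varphi'(r)M]_{a=b=0}\big).
\label{W}
\end{equation}
The function $W$ equals $\frac12\rho^2\rho'''^2\varphi'''(\rho'')$ plus terms containing $\varphi,\varphi',\varphi''$ with fixed Schwartz coefficients.

(2) We realize this variation by a control. Let $t^{(l)}=lt_0/2n$ for $0\le l\le2n$. Lagrange interpolation provides real weights $c_l$ such that
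\[
\sum_lc_lF(t^{(l)})=\sum_{j\le n}\frac{\varphi_jF^{(j)}(0)}{(-s)^jj!}
\]
for all polynomials $F$ of degree at most $2n$. The coefficients $\varphi_j$, and those of the Lagrange polynomials in the variable $t/t_0$, are at most $C^n$. Hence $\sum|c_l|\le L^{200n}$.

Cauchy's estimates give $\|v\|_{H^j}\le(Csj)^j$ for $j\ge1$, and we have $\|\partial_t^jN_t\|_{H^1}\le C^j\|v\|^3_{H^{2j+1}}$. By Taylor's formula,
\[
\Big\|\sum_lc_lN_{t^{(l)}}-Y\Big\|_{H^1}\le L^{200n}t_0^{2n+1}(Csn)^{12n+9}\le L^{-n}.
\]
Set $u^{(1)}=Q_{-s}U_{t_0}Q_sm$. To obtain $u^{(2)}$, insert in the free flight the kicks $Q_{-\mu c_l}$ at the times $t^{(l)}$, with $\mu=L^{-500n}$. Before the last kick $Q_{-s}$, the state is $U_{t_0}(v-i\mu Y)+O(\mu L^{-n})$ in $H^1$. The first two derivatives of $Q_{-s}$ near $v$ are polynomially bounded in $L$. Removing $U_{t_0}$ in the linear term costs only $O(t_0s^4)$ in $L^2$. Equation (\ref{W}) therefore gives
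\[
d=u^{(2)}-u^{(1)}=\mu\,[-iWm+O(1/L)] .
\]

Next put $\check m=\sum_{j\le n}(it_0/2)^j(\partial_x+is\rho')^{2j}m/j!$. Taylor's formula gives $U_{t_0}v=e^{is\rho}\check m+O(L^{-n})$ in $H^1$. Cauchy's estimates give $|\check m-m|\le Ct_0s^2n^2e^{-c|x|}$ in a fixed strip. Thus $m^\circ=e^{is(\rho-|\check m|^2)}\check m$ has the required properties.

(3) It remains to choose $\varphi$. For bounded $W$,
\[
\langle\eta,\mathbf b[-iWm]\rangle=\int e^{-iLx}W\Theta\,dx+o(1),\qquad
\Theta=ie^{-i\chi/2}\bar m\bar\eta_2-ie^{i\chi/2}m\bar\eta_1 .
\]
For $\chi=0$ or $\chi=\pi$, the function $\Theta$ is not identically zero. Take a short interval $I$ on which $\rho\Theta\ne0$ and on which $\rho''$ takes only nonzero regular values. The set where $\rho''$ takes these values is a finite union of intervals. Each is mapped onto $I$ by an analytic function $x_I(x)$ with $\rho''(x_I)=\rho''(x)$.

For a real $\gamma\in C_c^\infty(I)$ and a constant $\varpi$, define a function $\varphi^\circ$ supported in $\rho''(I)$ by
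\[
\varphi^\circ(\rho''(x))=L^{-3}\gamma(x)\sin(Lx+\varpi),\qquad x\in I .
\]
The corresponding $W$ is a fixed amplitude times $\cos(Lx_I+\varpi)$, up to $O(1/L)$. On the intervals other than $I$, the phase $x_I-x$ is not constant, since otherwise $\rho''$ would be periodic. Their contribution to the coefficient of $e^{i\varpi}$ in the overlap therefore tends to zero. That coefficient tends to $-\frac14\int_I\gamma\rho^2\Theta/\rho'''\,dx$, which is nonzero for a suitable $\gamma$. For some $\varpi$, the overlap thus has modulus at least $c$.

Finally, $\|\varphi^\circ\|_{C^3}\le C$ and $\|\varphi^\circ\|_{C^4}\le CL$. Jackson's theorem gives a polynomial $\varphi$ of degree at most $n$ with $\|\varphi-\varphi^\circ\|_{C^3}\le C/C_2$ on our interval. For large $C_2$, the overlap remains bounded below and $\|Wm\|$ remains bounded above. \hfill$\square$

\subsection{The growing matter waves}

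We restart the clock after the controls of Lemma 3 and proceed in three stages.

(1) \emph{One solution leaves the background.} Apply the same pump, with $L'=L$, to $u^{(1)}$ and $u^{(2)}$. We keep $g=g_0$ for $\lceil\log L\rceil$ steps, raise $g$ by one per step up to $G$, and keep this value until $t=1/\log L$.

Suppose that both solutions stay within $e^{-\kappa K/4}$ of $\tilde u$ in $L^2$. By Eq. (\ref{energy}), their $H^1$ norms are at most $L^C$. Interpolation and Lemma 1 then give $\delta_0\le CG^3/L$. The cone property applies to their difference, whose ratio $\xi/\zeta$ is initially at least $c$. This ratio exceeds one before $g$ starts to rise, and it remains above one afterwards. At the final time,
\[
\xi\ge L^{-CL}\exp(cGL/\log L)\longrightarrow\infty .
\]
This contradicts conservation of the norm. Hence one of the two solutions, which we call $u$, is such that $\|u-\tilde u\|$ reaches $e^{-\kappa K/4}$. From now on, $w=u-\tilde u$.

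(2) \emph{The deviation overlaps a dominant mode.} Before that first exit there is an interval on which $\|w\|$ goes from $e^{-\kappa K/2}$ to $e^{-\kappa K/4}$ and stays between these values. On it, the residual of $\tilde u$ is negligible compared with $\|w\|$ and can be included in the last term of Eq. (\ref{lin}). We sum Eq. (\ref{growth}) over at most $L$ steps. Since $K=L/G^2$, there is a time in this interval at which
\[
\int\rho\,|\Pi b_1||\Pi b_2|\,dx\ge cG^{-3}\|w\|^2 .
\]
As $\rho$ decays exponentially, at least half of this integral comes from $|x|\le C\log G$. The $L^2$ norm of $\min_j|\Pi b_j|$ on that region is therefore at least $cG^{-3}\|w\|$. By Eq. (\ref{eta}),
\[
\max_j\|\bar\eta_j\Pi b_j\|\ge G^{-C}\|w\| .
\]

The commutator of $\Pi$ with $\bar\eta_j$ is $O(L^{-1/4})$. Plancherel's theorem then provides $L'$, with $|L'-L|\le L^{1/4}$, for which one of the integrals
\[
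\int\bar\eta_1e^{-iL'x}w\,dx,\qquad\int\bar\eta_2e^{-iL'x}\bar w\,dx
\]
has modulus at least $G^{-C}L^{-1/8}\|w\|$.

At this time we switch to the pump with parameters $L'$ and $g_0$. We choose its phase so that the two contributions to $\langle\eta,\mathbf b[w]\rangle$ have the same argument. We write $L$ for $L'$ and count steps from the switch. Then $\xi_0\ge L^{-1/7}\|w\|$.

(3) \emph{The jets reach a fixed size.} Fix a small $\epsilon>0$, and stop at the first step with $\|w_n\|\ge\epsilon$. During the first $C\log L$ steps, $w$ is still smaller than every power of $1/L$ in $L^2\cap L^\infty$. Hence $\delta\le CL^{-1/4}$, and the ratio $\xi/\zeta$ rises to $cL^{1/4}$.

Afterwards the cone property holds as long as $\|w\|_{\mathcal X}$, which controls $\|w\|_\infty$, is small. It gives $\xi_n\ge2^n\xi_0$, so there are at most $\kappa K$ steps. The residual remains negligible.

To bound $\|w\|_{\mathcal X}$, we use the normal form of Sec. \ref{two} with a large \emph{constant} $\Delta$. Its resonant part maps $L^2$ into $\mathcal X$ with a bound independent of $L$. Thus, while $\|w_n\|_{\mathcal X}$ is below a small constant,
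\[
\|w_{n+1}\|_{\mathcal X}\le1.01\,\|w_n\|_{\mathcal X}+C\|w_n\| .
\]
Initially $\|w_0\|_{\mathcal X}\le C\|w_0\|_{H^{4/5}}\le e^{-\kappa K/21}$, by Eq. (\ref{energy}) and interpolation. This term and the contributions of the first $C\log L$ steps remain $o(1)$ after multiplication by $1.01^{\kappa K}$. For later steps $j\le n$, we have $\|w_j\|\le2\xi_j\le C2^{j-n}\|w_n\|$. Summation gives
\[
\|w_{n+1}\|_{\mathcal X}\le C\|w_n\|+o(1).
\]
For small $\epsilon$ this closes the induction, with $\delta\le C\epsilon$.

The total duration tends to zero as $L\to\infty$. We have reached a state $u=m+w+o(1)$ such that
\begin{equation}
\|u\|_{\mathcal X}\le C,\qquad\epsilon\le\|w\|\le C\epsilon,\qquad
\frac{w}{\|w\|}=e^{iLx}e_++e^{-iLx}e_-+O(\epsilon_0)+O(\epsilon),
\label{state}
\end{equation}
with errors in $L^2$. Up to constant phases, $(e_+,\bar e_-)=Jf$ for a unit vector $f\in E$.

We take limits in the order $L\to\infty$, $\epsilon\to0$, $g_0\to\infty$, along subsequences on which $f$ converges. Both densities $2|e_\pm|^2$ then tend weakly to the probability measure $\beta=\sum_i\|f_i\|^2\delta_{a_i(0)}$. None of these choices depends on $V$.

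\subsection{The imprinted phase}

First let $V$ be even, smooth and compactly supported away from zero, with zero integral. Starting from the state (\ref{state}), we apply
\[
\nu=Lh(\tau),\qquad h(\tau)=-V(\tau)/\|w\|^2,
\]
on a fixed interval $0\le\tau\le\tau_1$ that covers the positive part of the support of $V$. We follow the method of multiphase geometric optics \cite{cds}.

Let $v_j(0)$ be the part of $e^{-ijLx}u$ with frequencies $|k|\le N$, for $|j|\le N$. The bound in $\mathcal X$ shows that $\sum_je^{ijLx}v_j(0)$ approximates $u$ within $CN^{-1/4}$ in the Wiener norm $\|\hat f\|_{L^1}$. Consider
\begin{equation}
u^N=\sum_{|j|\le N}e^{i(jLx-j^2L\tau/2)}v_j,\qquad
(\partial_\tau+j\partial_x)v_j=-ih\Big(2\sum_l|v_l|^2-|v_j|^2\Big)v_j .
\label{wkb}
\end{equation}
Each $|v_j|$ is translated at speed $j$, so $v_j$ is its translated initial value times an explicit phase factor. For fixed $\epsilon$, the sum of the Wiener norms of the $v_j$ is therefore bounded independently of $N$ and $L$. For fixed $N$, their derivatives are bounded as well.

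The residual of $u^N$ consists of the terms $\partial_x^2v_j/2L$ and of the cubic terms with $(j_1-j_2)(j_3-j_2)\ne0$. In Duhamel's formula the latter oscillate like $e^{iL\tau(j_1-j_2)(j_3-j_2)}$, and an integration by parts makes them $O_N(1/L)$. Gronwall's inequality in the Wiener algebra gives
\[
\|u-u^N\|_\infty\le C_\epsilon N^{-1/4}+O_N(1/L).
\]

Since $\int h\,d\tau=0$, the self-interaction of $v_0$ cancels, and
\[
v_0(\tau_1,x)=v_0(0,x)\exp\Big[\frac{2i}{\|w\|^2}\sum_{l\ne0}\int_0^{\tau_1}V(\tau)\,|v_l(0,x-l\tau)|^2d\tau\Big].
\]
We let $N\to\infty$ immediately after $L\to\infty$. By Eq. (\ref{state}), only $l=\pm1$ contribute in the iterated limit. The phase tends to $\beta*V$, and $v_0(0)\to m$ in $L^2$. The modes $j\ne0$ of $u^N$ tend weakly to zero as $L\to\infty$. Hence
\[
\langle e^{i\beta*V}m,u(\tau_1)\rangle\to1 .
\]
Both vectors have norm one, so $e^{i\beta*V}m\in\mathcal K(m)$.

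Every even continuous $V$ is, away from zero, a pointwise limit of functions of the type just treated. Since $\beta$ has finite support, dominated convergence completes the proof of the Proposition. \hfill$\square$

\section{The reachable states}\label{reach}

We now combine phases with transport, following the strategy of Ref. \cite{bp}. We use a standard fact of linear geometric optics. Let $\phi$ be real, with $\phi''$ and all its derivatives bounded and $1+\phi''\ge c>0$. Put $X(x)=x+\phi'(x)$. Then, as $s\to\infty$,
\begin{equation}
\big|U_{1/s}(e^{is\phi}m)\big|\longrightarrow\frac{|m|}{\sqrt{X'}}\circ X^{-1}\qquad\text{in }L^2\cap L^\infty .
\label{transport}
\end{equation}
Indeed, the solution of $\phi_t+\phi_x^2/2=0$ is smooth for $0\le t\le1$. Writing $U_{t/s}(e^{is\phi}m)=e^{is\phi(t)}v$, we get $v_t+\phi_xv_x+\phi_{xx}v/2=iv_{xx}/2s$. An $H^1$ energy estimate shows that omitting the right side changes $v$ by $O(1/s)$.

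\subsection{The arbitrary phases}

\noindent\textbf{Lemma 4.} \emph{Let $m\in\mathcal A$ have norm one. If $m$ is not symmetric, $\mathcal K(m)$ contains every $f$ with $|f|=|m|$. If $m$ is even or odd, it contains every such $f$ of the same parity.}
\medskip

\emph{Proof.} Convolution with a compactly supported probability measure preserves the degree and the leading coefficient of a polynomial. It is thus a bijection on polynomials.

(1) Let $m$ be even or odd. Every element of $\mathcal K(m)$ has the same parity. Applying the Proposition to all multiples of an even $V$ shows that $\beta*V$ is even. Hence every even polynomial is an available phase, and the claim follows by density.

(2) Let $m$ be nonsymmetric. We may assume that $\rho=|m|^2$ has no center of symmetry. To see this, suppose that $|U_tm|^2$ had one for all small $t\ge0$. In the center-of-mass frame the density would be even, and the current would be odd by the continuity equation. Then $m(-x)/m(x)$ would be locally constant, and analyticity would make $m$ symmetric. It therefore suffices to treat $U_tm$ for suitable arbitrarily small $t$.

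Our aim is to move the density maxima to one side of the bulk of the cloud. Translate so that $\beta$ has mean zero. Let its variance be $\varsigma^2$, and let its support lie in $[-d/2,d/2]$ with $d\ge2$. By analyticity there are arbitrarily large $R$ with $\rho(R)\ne\rho(-R)$. We assume $\rho(R)>\rho(-R)$, the other case being the mirror image.

For small $\delta>0$, choose a smooth even function $V$ that vanishes near zero and satisfies
\[
1+V''=(|x|-R)^2-\varsigma^2+\delta\quad\text{if }\big||x|-R\big|\le3d,\qquad
V''=0\quad\text{if }\big||x|-R\big|\ge4d ,
\]
with $V''\ge0$ in between. The phase $\phi=\beta*V$ vanishes on $B=[-R+5d,R-5d]$. It satisfies $1+\phi''=(|x|-R)^2+\delta$ within the distance $2d$ of $\pm R$, and $1+\phi''\ge1$ elsewhere.

The transported density in Eq. (\ref{transport}) equals $\rho$ on $B$. To the right of $B$ it attains the value $\rho(R)/\delta$. On the rest of the line it is at most $(\rho(-R)+o(1))/\delta$ as $\delta\to0$. We fix $\delta$ so small that the first value is strictly larger.

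Convolving $V$ with a narrow Gaussian changes the transported modulus arbitrarily little in $L^2\cap L^\infty$ and ensures that $e^{is\phi}m\in\mathcal A$. By the Proposition, the state $m^\sharp=U_{1/s}(e^{is\phi}m)\in\mathcal A$ can be approximated in a time close to $1/s$. For large $s$, its modulus is close to $|m|$ on $B$, and all its global maxima lie to the right of $B$.

Apply the Proposition to $m^\sharp$, with its measure $\beta^\sharp$ and the even function $F(-|x|)$, where $F$ is a real polynomial. On $B$ the resulting phase is $\beta^\sharp*F$, which is an arbitrary polynomial. We can thus approximate $f$ in $L^2(B)$. For large $R$, the mass outside $B$ is arbitrarily small. \hfill$\square$

\subsection{The arbitrary profiles}

We can now prove the Theorem. Let $m$ be nonsymmetric and $\|f\|=1$. By density, we may assume that $|f|$ has no center of symmetry. This is an open condition on the unit sphere.

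Approximate $|m|^2$ and $|f|^2$ in $L^1$ by two smooth positive probability densities that coincide outside a compact set. The increasing map $X$ that transports the first to the second is the identity outside a compact set. Let $\phi'=X-x$, and convolve $\phi$ with a narrow Gaussian. Since transport is an isometry of $L^1$, the limit in Eq. (\ref{transport}) is as close to $|f|$ in $L^2$ as we wish.

By Lemma 4, $e^{is\phi}m\in\mathcal K(m)$. After a free flight of duration $1/s$, we obtain a state in $\mathcal A$ whose modulus is close to $|f|$. This state is therefore not symmetric, and a second use of Lemma 4 gives it the phase of $f$. Thus $f\in\mathcal K(m)$.

If $m$ is symmetric, Galilean invariance reduces the problem to even or odd $m$ and a target $f$ of the same parity. We choose both approximating densities even, so that $\phi$ is even. The same argument then applies with the second part of Lemma 4. Together with the conservation of norm and symmetry, this proves the Theorem. \hfill$\square$

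\subsection{The solitons and the center of mass}

From a nonsymmetric state in $\mathcal A$, one can approximate a bright soliton of the same norm with any width, chirp, position and velocity, or any train of such solitons. From an even state, such as a Gaussian, the width and chirp are still arbitrary, but the soliton is centered on the classical trajectory. An odd dark soliton on a finite background, such as a multiple of $e^{-x^2}\tanh x$, cannot be generated from an even state. Any perturbation in $\mathcal A$ that destroys the symmetry removes this obstruction.

Part (1) of the Theorem also holds for generic data in $L^2$. Indeed, for a fixed target and accuracy, the initial states from which steering succeeds form an open set. This set is dense by the Theorem. Intersecting over a countable dense family of targets and a sequence of accuracies gives a dense $G_\delta$ subset of the unit sphere.

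The result is compatible with Kohn's theorem \cite{kohn}, according to which $\langle x\rangle$ and $\langle-i\partial_x\rangle$ follow the classical trajectory for every control. These averages are not continuous in $L^2$, because a small fraction of the atoms can carry the whole recoil. They do converge along $L^2$-convergent sequences for which $\|x\psi\|+\|\psi_x\|$ is bounded. Hence part (1) is false in that stronger norm.

Large controls are also necessary. Under a fixed bound on $|\nu|$, the local $H^1$ theory shows that $\psi(T)\to\psi(0)$ as $T\to0$, uniformly in the control.

\section{Conclusion}\label{concl}

We have determined the $L^2$ closure of the set of states that the scattering length alone can produce from an analytic, exponentially localized condensate in a prescribed time. The number of atoms and a possible reflection symmetry are the only constraints, for all values of the harmonic and gravitational fields. This extends the manipulation of special solitons in Ref. \cite{wamba} to arbitrary matter waves.

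The theorem concerns the one-dimensional mean-field equation. The controls used in its proof are far too large and fast to serve as a laboratory protocol. The smallest control needed for a given accuracy, and the states reachable in a short time in the energy norm, are not determined here.

\end{document}
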